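# Real elliptic surfaces, the Betti map and lattice polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a real semistable elliptic surface with χ(𝒪) = n whose singular fibers are all real. If the number of split fibers is the least compatible with a real section of infinite order, we show that the Betti map of a real narrow section takes the upper half-plane homeomorphically onto a convex polygon. In general we bound the height of such a section from below in terms of the number of split fibers. Near the extremal case the bound is cubic in n, whereas the classical one is linear.

## 1. Introduction and statement of results

**1.1. Maximal position and convexity.** Mikhalkin [M] proved that a plane M-curve in maximal position with respect to three lines has a unique topological type. In his proof the real points exhaust the degree of the logarithmic Gauss map. This forces convexity, and the lattice points of a polygon then govern the curve. The direct generalization to higher dimensions is almost empty, since the only torically maximal hypersurfaces of projective space are then hyperplanes [BMRS].

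We show that a similar mechanism does work on elliptic surfaces, with the Betti map in place of the moment map. The polygon is now a conclusion, not part of the data, and it yields a restriction of an arithmetic kind.

**1.2. Totally real elliptic surfaces.** Let n ≥ 1, and let g₂, g₃ be coprime real binary forms of degrees 4n and 6n. Let X → ℙ¹ be the minimal elliptic surface

$$y^2=4x^3-g_2x-g_3,$$

with zero section O. All its singular fibers are of type I_k.

*Definition 1.* The surface X is *totally real* if all zeros of g₂³ − 27g₃² are real (cf. [Sa]). A real singular fiber, or its base point, is *split* if the node of the Weierstrass cubic has real branches, and *solitary* otherwise. We write c for the number of split fibers.

A section is *narrow* if it meets every fiber in the same component as O. Every section has a narrow multiple, and all sections are narrow when the fibers are irreducible. A narrow section P ≠ O has infinite order, and its height satisfies

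$$h(P)=2n+2\,P\cdot O\ \ge 2n,\qquad h(\nu P)=\nu^2h(P);\tag{1}$$

see [SS]. Let H ⊂ ℙ¹ be the closed upper half-plane, including ∞. The Betti map β of P records the coordinates of the elliptic logarithm of P in a basis of periods (Section 2).

**Theorem 1.** *Let X be totally real, and let P ≠ O be a real narrow section. Then c ≥ n + 2.*

*If c = n + 2, then β maps H homeomorphically onto a convex polygon Δ of area h(P)/4. The vertices of Δ are the images of the n + 2 split points and lie in ½ℤ². The group of real sections has rank one. If moreover the split fibers are irreducible, then the primitive edge vectors at each vertex form a basis of ℤ².*

In the last case Δ is the moment polygon of a smooth toric surface.

**Theorem 2.** *Every real narrow section P ≠ O of a totally real surface satisfies*

$$h(P)\ \ge\ \frac{n^3}{288\,(c-n)^2}.$$

*If c = n + 2, then h(P) ≥ (n + 2)³/(8π²).*

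**Theorem 3.** *For every n ≥ 4 there is a totally real surface with irreducible fibers and c = n + 2 that has a real section P ≠ O.*

Theorem 2 restricts the curves that are everywhere tangent to an arrangement of a given topological type. Let f₁, f₂, f₃ be real binary forms of degree 2n whose three differences have 6n distinct real zeros in total. Their graphs are three curves on a Hirzebruch surface, any two of which meet in the maximal number of real points. Let c be the number of crossings between the two upper branches.

**Corollary 4.** *Let a, b be coprime real forms of degrees 2n + 2m and m ≥ 1. If (a − f₁b²)(a − f₂b²)(a − f₃b²) is the square of a real form, then c ≥ n + 2 and*

$$n+m\ \ge\ \frac{n^3}{2304\,(c-n)^2}.$$

*Remark 1.* For irreducible fibers, the inequality c ≥ n + 2 also follows from the classical Hodge-theoretic bound on χ(ℝX). The new assertions are the convexity and the height bound. I know of no earlier improvement of (1) in terms of real data.

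Salepci [Sa] classified totally real elliptic Lefschetz fibrations topologically, and Finashin and Kharlamov [FK] studied real sections for n = 1. Our starting point, Lemma 5, is the tangency formula of Ulmer and Urzúa [UU]. The relation between height and Betti area is due to Corvaja, Demeio, Masser and Zannier [CDMZ]. The Betti map at real points appears in [CZ].

*Remark 2.* These results fall short of the main open questions around [M]. They do not classify maximal curves with respect to fewer than three lines, and they do not improve the bounds on Betti numbers of surfaces in ℝP³. I also do not know whether heights of order n³ are attained when c = n + 2.

## 2. The Betti map

Let ℒ ≅ 𝒪(−n) be the sheaf of Lie algebras of the fibers, and let E be the sheaf of local narrow holomorphic sections. Kodaira [K] (see also [UU, §2]) gives an exact sequence

$$0\to\Lambda\to\mathcal L\to E\to0\tag{2}$$

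with the following local description.

- Near a regular point, ℒ has a trivialization in which Λ_t = ℤ + ℤτ(t), with τ holomorphic and Im τ > 0.
- Near a point t₀ of type I_k the same holds for t ≠ t₀, with q = e^{2πiτ} holomorphic and vanishing to order k at t₀. The stalk of Λ at t₀ is ℤ, generated by the vanishing cycle.

*Definition 2.* A *class* is a global section σ of ℒ/Λ_ℝ, where Λ_ℝ = Λ ⊗ ℝ.

Since H⁰(ℒ) = 0, the classes form the kernel of H¹(Λ_ℝ) → H¹(ℒ). A narrow section P ≠ O defines a nonzero class. General classes are needed only in the appendix.

A class is given locally by a holomorphic function u. At regular points write

$$u=\beta_1+\beta_2\tau,\qquad \beta=(\beta_1,\beta_2)\in\mathbb R^2 .$$

This is the *Betti map*. It is defined up to translations and SL₂(ℤ).

Fix σ ≠ 0. We say that u is *normalized* at t₀ if β(t₀) = 0 when t₀ is regular, or if Re u(t₀) = 0 when t₀ is singular. Let I(t₀) be the order of vanishing of the normalized u at t₀. It is finite, since otherwise σ = 0 by analytic continuation. At regular points I ≥ 1.

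**Lemma 5** ([UU], for sections). *We have I(t) = 1 for all but finitely many t, and*

$$\sum_{t\in\mathbb P^1}(I(t)-1)=-n-2 .$$

*At a regular point with I = 1, the map β is an orientation-preserving local diffeomorphism.*

*Proof.* The form

$$\eta=d\beta_1+\tau\,d\beta_2=du-\beta_2\,d\tau$$

is the image of dβ under Λ_ℝ → ℒ. It is therefore a well-defined smooth section of Ω¹ ⊗ ℒ over the regular points. Since η is complex linear and Im τ > 0, the Jacobian of β is positive wherever η ≠ 0.

Let z be a local coordinate at t₀, and let u be normalized. If t₀ is regular, then β₂dτ = O(|z|^I). If t₀ is singular, then

$$\beta_2=\frac{\operatorname{Im}u}{\operatorname{Im}\tau},\qquad \operatorname{Im}\tau\sim\frac{k}{2\pi}\log\frac1{|z|},\qquad d\tau\sim\frac{k\,dz}{2\pi i\,z}.$$

So in both cases, for I ≥ 1, the term du dominates and η has index I − 1. For I = 0 the term β₂dτ dominates and β₂ has constant sign, so the index is −1. In particular the zeros of η do not accumulate anywhere. The indices add up to deg(Ω¹ ⊗ ℒ) = −n − 2. ∎

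## 3. Branched polygons

*Definition 3.* A *branched polygon* is a closed disk D with a continuous map β: D → ℝ² of the following local form. Each point x has a neighborhood that is a cone, on which

$$\beta=\beta(x)+r(\cos\varphi,\sin\varphi).$$

At a boundary point, φ runs over an interval of length θ(x) > 0. At an interior point, it runs over a circle of length θ(x) ∈ {2π, 4π, …}.

The *excess* of x is 0 at interior points with θ = 2π, and ⌈θ(x)/π⌉ − 1 at all other points. Let ε be the sum of all excesses, which is finite by compactness. Lengths and areas on D are pulled back by β.

**Lemma 6.** *The disk D can be cut into at most ε + 1 disks, each of which β maps homeomorphically onto a convex polygon.*

*Proof.* Suppose first that ε = 0. The exterior angles lie in [0, π), and by Gauss–Bonnet they add up to 2π. Hence ∂D is mapped homeomorphically onto the boundary of a convex polygon. In the interior of D the map β is a local homeomorphism, of degree one over the inside of this polygon and degree zero over the outside. So β is a homeomorphism onto the polygon.

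Now let x have positive excess. If x ∈ ∂D, draw a straight arc from x at angle π to one of the two boundary sides. If x is interior, draw two such arcs at angle π to each other. Prolong the arcs through interior points, always leaving an angle π on one side. The resulting path is mapped isometrically into a line. It is therefore embedded, and it reaches ∂D because β is bounded. It cuts D into two branched polygons.

The excess at x drops by one, and it does not increase at the interior points passed. It does not increase at an endpoint either, since ⌈a⌉ + ⌈b⌉ ≤ ⌈a + b⌉ + 1. The two parts thus have total excess at most ε − 1, and we conclude by induction. ∎

A convex lattice polygon with k ≥ 3 vertices has area at least k³/(8π²). The order of growth is due to Andrews [A], and this constant to Rabinowitz [R].

**Lemma 7.** *Suppose that p boundary points of D have θ < π and are mapped to ½ℤ². If ε + 1 ≤ N ≤ p/2, then*

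$$\operatorname{Area}D\ \ge\ \frac{(p-2N)^3}{32\pi^2N^2}.$$

*Proof.* Each of the p points is a vertex of some piece from Lemma 6. A piece with k such vertices contains their convex hull, so its area is at least (k − 2)₊³/(32π²). There are at most N pieces, and the numbers (k − 2)₊ add up to at least p − 2N. The claim follows from convexity of the cube. ∎

## 4. Real Betti maps

In this section X is totally real and σ is a nonzero class invariant under complex conjugation. Removing the singular points from H leaves a simply connected set. On it we fix an oriented basis of Λ and a branch of β. Near any real point we may average u with its conjugate, and so assume that u is invariant.

Over an interval of regular real points, conjugation acts on Λ as a reflection. We call its fixed line the *real direction*. The map β takes the interval into a line parallel to the real direction.

At a singular point, choose a real coordinate z with H = {Im z ≥ 0} and q = ±z^k. Then

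$$\operatorname{Re}\tau=a+\frac{k}{2\pi}\arg z,\qquad a\in\tfrac12\mathbb Z.\tag{3}$$

Conjugation preserves the vanishing cycle up to sign, so over real points it acts on ℒ by u ↦ ±ū. The function e^{2πiu} identifies the identity component of the singular fiber with ℂ*. Hence the sign is + at a solitary point and − at a split point.

Thus on the real axis u is real near a solitary point and purely imaginary near a split point. In particular **I ≥ 1 at every solitary point**.

**Lemma 8.** *The map β extends continuously to H and makes it a branched polygon. Its angles are*

- *θ = 2πI at interior points;*
- *θ = πI at regular real points and at solitary points;*
- *πI < θ < π(I + 1) at split points.*

*At a split point of type I₁, the primitive vectors of the two sides form a basis of ℤ².*

*Proof.* The assertions are local, and invariant under translations and SL₂(ℤ). So we take u normalized at t₀, and invariant if t₀ is real. We have

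$$\beta_2=\frac{\operatorname{Im}u}{\operatorname{Im}\tau},\qquad \beta_1=\operatorname{Re}u-\beta_2\operatorname{Re}\tau.\tag{4}$$

Since Re τ is bounded near t₀ in H, it follows that β → 0 at t₀. On a small punctured disk or half-disk around t₀, the map β does not vanish and, by Lemma 5, is a local diffeomorphism. It takes each real radius into a ray.

For small ρ, the function |β| is therefore a proper submersion from the set {0 < |β| ≤ ρ} in this neighborhood onto (0, ρ]. The radial vector field lifts to this set and is tangent to its real boundary. Hence {|β| ≤ ρ} is the cone over a compact 1-manifold, which β immerses in a circle. This 1-manifold is connected, because the cone is a neighborhood of a point in a surface. We obtain the required local form, and θ is the variation of arg β along a small circle or half-circle.

By (4), the continuous determinations of arg β and arg u can be chosen to take each value in πℤ at the same points. At an interior point this gives θ = 2πI.

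At a regular real point, choose the first basis vector of Λ in the real direction. Then u is real on the real axis, as it is at a solitary point. In both cases θ = πI.

At a split point, arg u starts in π/2 + πℤ and varies by πI. By (3) and (4), the two sides are parallel to (−a, 1) and (−a − k/2, 1). The angle α from the first vector to the second lies in (0, π), and θ = πI + α.

If k = 1, we may assume a = 0 or a = ½. The primitive vectors are then (0, 1), (−1, 2) or (−1, 2), (−1, 1). Both pairs are bases. ∎

**Corollary 9.** *We have c ≥ n + 2 and ε ≤ (3/2)(c − n − 2). At least n + 2 split points have θ < π. If c = n + 2, then I = 0 at the split points and I = 1 everywhere else.*

*Proof.* Lemma 5 can be rewritten as

$$\sum_{t\ \text{split}}I(t)\ +\sum_{t\ \text{not split}}(I(t)-1)\ =\ c-n-2,$$

and every term on the left is nonnegative. So at most c − n − 2 split points have I > 0.

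By Lemma 8, a real point contributes exactly its excess to the left-hand side. A conjugate pair with I ≥ 2 contributes 2(I − 1), while its point in H has excess 2I − 1 ≤ 3(I − 1). ∎

**Lemma 10.** *Let σ come from a real narrow section P, and define β using a logarithm of P. Then the split points are mapped to ½ℤ², and h(P) = 4 Area H.*

*Proof.* At a split point t₀ the number e^{2πiu(t₀)} is real. In the local basis we get β(t₀) = (Re u(t₀), 0) ∈ ½ℤ².

For regular t, the section νP meets O over t exactly when β(t) ∈ ν⁻¹ℤ², and the multiplicity is then I(t). The singular fibers contribute O(1) to νP·O as ν → ∞. By Lemma 6, the number of points of H mapped to ν⁻¹ℤ² is ν² Area H + O(ν), and O(ν) of them are real. Therefore

$$\nu P\cdot O=2\nu^2\operatorname{Area}H+O(\nu).$$

Comparing with (1) gives the claim. ∎

## 5. Proof of the main theorems

**5.1. Proof of Theorem 1.** The inequality c ≥ n + 2 is part of Corollary 9. If c = n + 2, then ε = 0, so by Lemma 6 the map β is a homeomorphism onto a convex polygon. Lemmas 8 and 10 give its vertices, edge vectors and area.

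To find the rank, fix a regular real point. The derivative of β along the real axis at this point depends linearly on the real class σ and lies in the real direction. By Corollary 9 it vanishes only for σ = 0. So the real classes form a line. ∎

**5.2. Proof of Theorem 2.** Put d = c − n ≥ 2. If d > n/24, then n³/(288d²) < 2n, and (1) suffices.

If d ≤ n/24, Corollary 9 and Lemma 10 let us apply Lemma 7 with p = n + 2 and N = 3d/2. Since p − 2N ≥ 7n/8, we obtain

$$h(P)\ \ge\ \frac{(7n/8)^3}{18\pi^2d^2}\ >\ \frac{n^3}{288\,d^2}.$$

If d = 2, then 2Δ is a convex lattice polygon with n + 2 vertices and area h(P). This gives the second bound. ∎

**5.3. Proof of Corollary 4.** The surface y² = (x − f₁)(x − f₂)(x − f₃) is totally real, with 6n fibers of type I₂. A fiber is split exactly when the double root exceeds the simple one, so c is the number of split fibers.

The hypothesis gives a real section P with x = a/b² and P·O = m. It has infinite order, because nonzero torsion sections do not meet O. Shioda's height formula gives h(P) ≤ 2n + 2m; see [SS] for both facts. The section 2P is narrow, of height at most 8(n + m), and Theorem 2 applies to it. ∎

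## Appendix. Ideal polygons and the proof of Theorem 3

The surfaces are built from their j-invariants, in the manner of [O] and [DIK]. The sections come from a real version of Green's density criterion for Noether–Lefschetz loci [CHM]; compare [P] for complex elliptic surfaces.

Let n ≥ 4 and c = n + 2. Start with the six shortest vectors of the hexagonal lattice, and repeatedly insert the sum of two neighbors. This gives vectors e₁, …, e_c ∈ ℤ² in counterclockwise order, any two consecutive ones forming a basis.

Let 𝔥 be the hyperbolic plane of periods. Choose τ₀ ∈ 𝔥 near e^{πi/3} with j(τ₀) ≠ 0, 1728, such that the angles between consecutive eᵢ are acute for the norm |x + yτ₀|.

**Proposition A1.** *There is a totally real surface with 12n fibers of type I₁, exactly c of them split. Its real directions between consecutive split points are e₁, …, e_c. Its period map has 10n − 4 simple real critical points.*

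*Proof.* Attach to a vector (x, y) the cusp −x/y, at which the period x + yτ vanishes. In the disk model centered at τ₀, this cusp has argument 2 arg(x + yτ₀). So the ideal boundary of the double cover of 𝔥 branched at τ₀ is the circle of rays in ℝ².

Put vᵢ = 2eᵢ + eᵢ₊₁. In the double cover, let Q be the ideal polygon with vertices e₁, v₁, …, e_c, v_c. It is a union of 2c triangles around the branch point, so its area is 2cπ − 4π = 2nπ.

For a side with ends e and v, the linear reflection fixing e and negating v preserves ℤ². Hence j is real on every side. When a vertex is moved to ∞ by SL₂(ℤ), its two sides become lines Re τ ∈ ½ℤ. At vᵢ the distance between them is

$$\frac{\det(e_i,e_{i+1})}{\det(e_i,v_i)\,\det(v_i,e_{i+1})}=\frac12 .$$

Near each cusp eᵢ, slit Q along the intermediate lines Re τ ∈ ½ℤ, staying in the region |j| > 1728. Every end of the slit domain is now a strip of width ½.

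Map H conformally onto the slit domain, and let τ be the resulting map to 𝔥. By reflection, J = j∘τ extends to a real rational function whose poles are simple and real. Its degree is 4nπ/(π/3) = 12n. The zeros of J are triple and those of J − 1728 are double. Therefore

$$\frac{J}{J-1728}=\frac{g_2^3}{27g_3^2}$$

for coprime real forms of degrees 4n and 6n. They define a totally real surface with fibers I₁ and period map τ.

On each side of Q the real direction is one of the two ends, and replacing g₃ by −g₃ exchanges them. Choose the sign so that it is e₁ on the side from e₁ to v₁. The vanishing cycle spans the real direction on both sides of a solitary point, and on neither side of a split point. Going around the boundary, we find that the vᵢ are split and all the ends at the eᵢ are solitary.

There are 12n − 2c = 10n − 4 slits, and their tips are simple critical points of τ. ∎

**Lemma A2.** *This surface has a nonzero real class σ₀.*

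*Proof.* The conjugation-invariant part V of H¹(ℙ¹, Λ_ℝ) equals H¹(H, F), where F is the sheaf of invariants. The stalk of F is ℝ² at interior points and 0 at split points. It is ℝeᵢ at the remaining points of the i-th closed arc Aᵢ between split points. So there is an exact sequence

$$0\to F\to\mathbb R^2_H\to\bigoplus_i(\mathbb R^2/\mathbb Re_i)_{A_i}\to0,$$

which gives dim V = c − 2 = n. The real part of H¹(ℒ) has dimension n − 1, so the map V → H¹(ℒ) has a kernel. ∎

*Proof of Theorem 3.* We vary the lengths of n − 1 slits, with tips t₁, …, t_{n−1}. Choose a coordinate ζ on 𝔥 at τ(tᵢ) that is real along the slit, and a real coordinate z at tᵢ with ζ = z². For small real sᵢ, replace a disk around tᵢ by a disk with coordinate w and ζ = w² + sᵢ. It is attached along an annulus by z = (w² + sᵢ)^{1/2}, with the branch close to w.

This gives a family of surfaces X_s as in Proposition A1, over which V and its rational structure are constant. The spaces H¹(ℒ_s) form a vector bundle. Let o(σ, s) be the image of σ ∈ V in the real part of H¹(ℒ_s). Then o is smooth and o(σ₀, 0) = 0.

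Let uᵢ(z) represent σ₀ near tᵢ. On X_s, keep the old local representatives of σ₀ away from the new disks, and use uᵢ(w) on them. This shows that o(σ₀, s) is represented, up to sign, by the Čech cocycle that on the i-th annulus equals

$$u_i\big((w^2+s_i)^{1/2}\big)-u_i(w)=s_i\,\frac{u_i'(w)}{2w}+O(s_i^2).$$

Under Serre duality, ∂o/∂sᵢ at (σ₀, 0) is therefore a nonzero constant times uᵢ′(0) times evaluation at tᵢ on H⁰(𝒪(n − 2)).

By Corollary 9 we have I(tᵢ) = 1. Since τ′(tᵢ) = 0, this means uᵢ′(0) ≠ 0. Evaluations at n − 1 distinct points form a basis of H⁰(𝒪(n − 2))*, so ∂o/∂s is invertible.

By the implicit function theorem, every σ near σ₀ satisfies o(σ, s) = 0 for some s. Take such a σ nonzero and rational. A multiple of it lifts to an invariant element of H¹(Λ). By (2) and H⁰(ℒ_s) = 0, this element comes from a unique section P of X_s. It is algebraic because it is holomorphic, it is real by uniqueness, and P ≠ O because σ ≠ 0. ∎

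*Remark 3.* Theorem 2 depends on holomorphy. The vectors eᵢ include ±e and ±e′ for some basis e, e′. Choose a smooth map H → ℝ² that is constant and integral near each singular point. Let it trace a lattice parallelogram along the four corresponding arcs, and be locally constant on the rest of ∂H. This defines a continuous real section of the same surface, whose signed Betti area can be any positive integer.
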